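\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Surp}{\mathrm{Surp}^*}
\newcommand{\score}[1]{\mathrm{S}(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Calibrating ``Cheap Signals'' by Standardization:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Kong showed that papers can be ranked from biased reviews, without knowing the prior or the biases, if each reviewer also predicts the rating of a peer. We give a simpler proof of their noise-invariance theorem and of their two error bounds, with the same constants. The key observation is that their score is a z-score: the determinant in its denominator is the determinant of a covariance matrix. The noise changes only the origin and the unit of measurement, so it leaves a z-score unchanged. Ranking by the score is then the same as ranking by an unbiased sample mean, and the error bounds follow in a few lines.
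\end{abstract}

\section{Introduction}

A rating reflects both a paper and the conditions under which it was read. Two papers read under different conditions may therefore be measured on different scales. We illustrate this with the three-type prior used by Lu and Kong~\cite{LK}.

\begin{example}[Two papers, two biases]
A careful reviewer accepts a paper with probability $0.2$, $0.5$ or $0.8$, according to its type, and the types are equally likely. Paper A has type $0.5$, but its reviewers accept blindly half of the time. Paper B has type $0.8$, but its reviewers reject blindly half of the time. The acceptance rates are $0.75$ for A and $0.4$ for B, so the average rating favors the worse paper.
\end{example}

\begin{example}[The same papers, standardized]
Under A's noise, the three types would have rates $0.6$, $0.75$ and $0.9$. Under B's noise, they would have rates $0.1$, $0.25$ and $0.4$. Thus A sits at the mean of its list, and B sits $\sqrt{3/2}$ standard deviations above the mean of its list. These are also their positions in the clean list $0.2$, $0.5$, $0.8$.
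\end{example}

Lu and Kong rank papers by a score computed from the reviewers' ratings and predictions. It involves a fractional power of the determinant of a joint distribution matrix. They prove that it is invariant to noise, and they bound the probability of a wrong ranking. The second example suggests a question.

\begin{quote}
\emph{Does their theorem reduce to the fact that a z-score is unaffected by a change of origin and unit?}
\end{quote}

\paragraph{Our Results} It does, for any number of rating levels. We prove Theorems 1--3 of~\cite{LK}, under the same numbers: invariance, the binary error bound and the general error bound. The whole proof is Appendix~\ref{app:proofs}. It uses no lemma of~\cite{LK}. Its only outside tool is Hoeffding's inequality, which the original also uses and whose short proof we recall.

Two clauses of the original statements need care: the word ``non-negative'' in Theorem 1, and the limit in Theorem 3 when some rating has probability zero. We discuss each after the theorem concerned. As a by-product, we also sharpen the binary bound (Proposition~\ref{prop:sharp}).

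\paragraph{High-level Ideas} The order of the argument (invariance, concentration, exceptional ratings) is that of Lu and Kong. Each step becomes simpler.
\begin{enumerate}
\item \emph{The denominator is a standard deviation.} The original proof shows that the joint distribution matrix is positive semi-definite, derives how the noise matrix acts on it, evaluates the determinant of the noise matrix by Sylvester's theorem, and combines these in a matrix computation. We observe that the denominator measures the spread of the prior, and spread scales with the unit. No noise matrix is needed.
\item \emph{The score is a sample mean.} The original proof rewrites the error probability through a chain of identities until concentration applies. We show that, outcome by outcome, the score is one fixed increasing function of an unbiased estimate of quality.
\item \emph{Unanimous votes need one inequality.} The original binary proof splits the error into six events and recombines them. We bound the error pointwise and take an expectation.
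\end{enumerate}

\subsection{Related Work}

\paragraph{Calibration from Predictions} Asking for a signal together with a prediction goes back to Prelec~\cite{Prelec}. Prelec, Seung and McCoy~\cite{PSM} gave the formula that recovers the prior from the predictions. The model, the score and the three theorems treated here are due to Lu and Kong~\cite{LK}, and we know of no other proof of these theorems. Their appendix relates a different, quadratic surprisal to the Mahalanobis distance. It sets the covariance matrix aside because that matrix is singular. Dropping one coordinate removes this obstacle.

\paragraph{Determinants and Debiasing} Kong~\cite{Kong} used the multiplicativity of the determinant of a joint distribution under noise for peer prediction; see~\cite{Aznag} for recent work on that measure. The determinant of a covariance matrix is Wilks's generalized variance~\cite{Wilks}. Lemma~\ref{lem:cov} is a standard Gram determinant manipulation, familiar for $2\times2$ tables, and we claim only its application here. The noise has the form of the unrelated-question version~\cite{Greenberg} of Warner's randomized response~\cite{Warner}, and the estimator in \eqref{eq:Y} is the classical one for that model.

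\section{Background and Problem Statement}

\subsection{Background: Signals, Predictions and Concentration}

\paragraph{Model} Label the signals $\Sigma=\{0,1,\dots,d\}$, where $d=|\Sigma|-1\ge1$. The \emph{state} of a paper is a probability vector $\mathbf w$ on $\Sigma$. Given the state, the reviewers' clean signals are independent draws from $\mathbf w$. Let $W=(W_0,\dots,W_d)$ be a random state with prior distribution $Q$, and put
\[
q_s=\E[W_s],\qquad U_{s,t}=\E[W_sW_t],\qquad P_{s,t}=U_{s,t}/q_s .
\]
Thus $\mathbf U$ is the joint distribution of two reviewers' signals, $\mathbf q$ is its marginal, and $P_{s,t}$ is the probability that a peer sees $t$ given that one sees $s$. As in~\cite{LK}, we assume $\det\mathbf U\ne0$.

\paragraph{Hoeffding's Inequality~\cite{Hoeffding}} Let $Z$ be a sum of independent variables that lie in intervals of lengths $r_k$, and let $V=\sum_kr_k^2>0$. For $h,t>0$,
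\begin{equation}\label{eq:H}
\E\, e^{h(Z-\E Z)}\le e^{h^2V/8},\qquad \Pr[Z-\E Z\ge t]\le e^{-2t^2/V}.
\end{equation}
We recall the standard proof. The logarithmic moment generating function of a centered summand vanishes at $0$, together with its derivative. Its second derivative is the variance of a distribution on an interval of length $r_k$, so it is at most $r_k^2/4$. This gives the first bound, and Markov's inequality with $h=4t/V$ gives the second.

\subsection{Problem Statement}

\paragraph{Noise Model} A noise in the family $\mathcal M^*$ has a level $\lambda\in[0,1)$ and a bias $\mathbf b$, which is a probability vector on $\Sigma$. Each reviewer independently has her signal replaced, with probability $\lambda$, by a draw from $\mathbf b$. Her noisy signal therefore has distribution $\hat{\mathbf w}=T(\mathbf w)$, where
\[
T(\mathbf x)=(1-\lambda)\mathbf x+\lambda\mathbf b .
\]
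We define $\hat{\mathbf q}$, $\hat{\mathbf U}$ and $\hat{\mathbf P}$ as above, with $\hat W=T(W)$ in place of $W$.

\begin{assumption}[Truthful Bayesian reviewers~\cite{LK}]
A reviewer with noisy signal $s$ reports the rating $s$ and the prediction $(\hat P_{s,t})_{t\in\Sigma}$.
\end{assumption}

\paragraph{Comparing Two Papers} A one-to-one map $\varphi:\Sigma\to\mathbb R$ assigns values to the signals. In the binary case $d=1$, it is $\varphi(s)=s$. For any vector $\mathbf x$, write $\E_{\mathbf x}\varphi=\sum_sx_s\varphi(s)$. The \emph{quality} of a paper is $\E_{\mathbf w}\varphi$.

Papers A and B have states drawn from $Q$. We condition throughout on these states $\mathbf w^A,\mathbf w^B$, which lie in the support of $Q$, and we suppose that
\[
\Delta=\E_{\mathbf w^B}\varphi-\E_{\mathbf w^A}\varphi>0 .
\]
The papers have their own noises $(\lambda_A,\mathbf b^A)$ and $(\lambda_B,\mathbf b^B)$, and they receive $n_A$ and $n_B$ ratings, all independent. The \emph{error probability} is the probability that A is ranked above B, with ties broken by a fair coin.

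\section{The Surprisal Vector as a z-Score}

This section identifies the denominator of the score and deduces invariance.

\begin{definition}[Surprisal vector~\cite{LK}]
For $\mathbf x\in\mathbb R^\Sigma$, let
\[
\Surp(\mathbf x,\mathbf U)=\frac{\mathbf x-\mathbf q}{\sigma},\qquad \sigma=(\det\mathbf U)^{1/(2d)} .
\]
Define $\Surp(\mathbf x,\hat{\mathbf U})$ and $\hat\sigma$ likewise from $\hat{\mathbf q}$ and $\hat{\mathbf U}$.
\end{definition}

\begin{lemma}[The denominator is a spread]\label{lem:cov}
For any random probability vector $W$, we have $\det\mathbf U=\det\mathbf C$, where $\mathbf C$ is the $d\times d$ covariance matrix of $(W_1,\dots,W_d)$.
\end{lemma}

So $\sigma$ is the geometric mean of the standard deviations along the principal axes of $\mathbf C$. In the binary case it is just the standard deviation of $W_1$.

\begin{theorem}[Invariance]\label{thm:inv}
The matrix $\mathbf U$ is positive definite, so $\sigma>0$, and $\Surp(\mathbf q,\mathbf U)=\mathbf 0$. For every noise in $\mathcal M^*$ and every $\mathbf x\in\mathbb R^\Sigma$,
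\[
\Surp(T(\mathbf x),\hat{\mathbf U})=\Surp(\mathbf x,\mathbf U).
\]
In particular, $\Surp(\hat{\mathbf w},\hat{\mathbf U})=\Surp(\mathbf w,\mathbf U)$.
\end{theorem}

The statement in~\cite{LK} also calls the surprisal non-negative. This cannot be meant coordinatewise, because the coordinates of $\mathbf w-\mathbf q$ sum to zero. What is proved there under that heading is that $\mathbf U$ and $\mathbf U^{-1}$ are positive semi-definite, which Theorem~\ref{thm:inv} includes. The proofs of Lemma~\ref{lem:cov} and Theorem~\ref{thm:inv} are in Appendix~\ref{app:proofs}.

\section{The Score as a Sample Mean}

We now turn to finitely many reviewers. Let $\hat{\mathbf v}$ be the frequency vector of a paper's ratings $\hat x_1,\dots,\hat x_n$. Call the ratings \emph{complete} if every signal occurs among them.

\begin{definition}[Empirical Surprisal-based Score~\cite{LK}]
If the ratings are complete, read $\hat{\mathbf P}$ off the predictions and compute
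\begin{equation}\label{eq:rec}
\hat q_s=\Big(\sum_t\hat P_{s,t}/\hat P_{t,s}\Big)^{-1},\qquad \hat U_{s,t}=\hat q_s\hat P_{s,t}.
\end{equation}
The score is $\mathrm S=(\E_{\hat{\mathbf v}}\varphi-\E_{\hat{\mathbf q}}\varphi)/\hat\sigma$. Incomplete ratings are handled as follows.
\begin{itemize}
\item \emph{Binary rule:} the score is $+\infty$ if all ratings are $1$, and $-\infty$ if all are $0$.
\item \emph{General rule:} the score is undefined, and the papers are compared by their average ratings.
\end{itemize}
\end{definition}

For $d=1$ we have $\hat\sigma^2=\det\hat{\mathbf U}=\hat q_0\hat q_1(\hat P_{1,1}-\hat P_{0,1})$, which is the form used in~\cite{LK}.\footnote{For $d=1$, formula \eqref{eq:rec} gives $\hat q_1=\hat P_{0,1}/(\hat P_{0,1}+\hat P_{1,0})$, as in the appendix of~\cite{LK}. The numerator $\hat P_{1,1}$ in their main text is a misprint.}

Someone who knew the noise would estimate the quality by
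\begin{equation}\label{eq:Y}
Y=\frac1n\sum_{i=1}^n\frac{\varphi(\hat x_i)-\lambda\,\E_{\mathbf b}\varphi}{1-\lambda}.
\end{equation}
Each rating has distribution $(1-\lambda)\mathbf w+\lambda\mathbf b$, so $\E Y=\E_{\mathbf w}\varphi$. The next lemma says that the score ranks papers exactly as this person would.

\begin{lemma}[The score is a debiased mean]\label{lem:mean}
Almost surely, if the ratings are complete, then $\mathrm S=(Y-\E_{\mathbf q}\varphi)/\sigma$.
\end{lemma}

Here $\mathbf q$ and $\sigma>0$ come from the clean prior, so they are the same for both papers.

\section{Theoretical Guarantee}

Let $R=\max\varphi-\min\varphi$, so that $R=1$ in the binary case, and put
\[
V=R^2\left(\frac1{n_A(1-\lambda_A)^2}+\frac1{n_B(1-\lambda_B)^2}\right),\qquad \varepsilon=\exp\left\{-\frac{2\Delta^2}{V}\right\}.
\]
This $\varepsilon$ is the exponential term of~\cite{LK}, and it tends to $0$ as $n_A,n_B\to\infty$. The next two theorems are proved in Appendix~\ref{app:proofs}.

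\begin{theorem}[Error probability, binary case]\label{thm:bin}
Under the binary rule, the error probability is at most
\[
(\hat w_1^A)^{n_A}+(1-\hat w_1^B)^{n_B}
-\frac12\Big[(\hat w_1^A)^{n_A}(\hat w_1^B)^{n_B}+(1-\hat w_1^A)^{n_A}(1-\hat w_1^B)^{n_B}\Big]+\varepsilon ,
\]
and it tends to $0$ as $n_A,n_B\to\infty$.
\end{theorem}

\begin{theorem}[Error probability, general case]\label{thm:gen}
Under the general rule, the probability that both scores are defined and $\score A\ge\score B$ is at most $\varepsilon$. However undefined scores are compared, the error probability is at most
\[
\sum_{s\in\Sigma}(1-\hat w_s^A)^{n_A}+\sum_{s\in\Sigma}(1-\hat w_s^B)^{n_B}+\varepsilon .
\]
It tends to $0$ as $n_A,n_B\to\infty$ if $\hat{\mathbf w}^A$ and $\hat{\mathbf w}^B$ have no zero entry.
\end{theorem}

Lu and Kong state the last limit without the condition on zero entries. If only comparisons of defined scores count as errors, the first sentence of Theorem~\ref{thm:gen} gives their limit unconditionally. If the comparison by average ratings also counts, the unconditional limit is false, as Example~\ref{eg:zero} in Appendix~\ref{app:extra} shows.

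The sample-mean description also improves the binary bound. This is not needed for the theorems above, and we prove it in Appendix~\ref{app:extra}.

\begin{proposition}[A sharper binary bound]\label{prop:sharp}
Under the binary rule,
\[
\Pr[\score A\ge\score B]\le\min\big\{(\hat w_1^A)^{n_A},\,(1-\hat w_1^B)^{n_B}\big\}+\varepsilon ,
\]
and the right side is at most the bound of Theorem~\ref{thm:bin}.
\end{proposition}

\section{Conclusion and Discussion}

The predictions reveal the center and the spread of the noisy prior, and the score standardizes the ratings by these two quantities. This accounts for both features of the original formula. The exponent $1/(2d)$ turns a generalized variance into a length. The family $\mathcal M^*$ works because its members shrink all directions of the simplex by the same factor.

We have kept the assumptions of~\cite{LK}, including exact Bayesian predictions. With inexact predictions, the center and the spread would carry errors of their own, which we have not analyzed.

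\begin{thebibliography}{9}

\bibitem{LK}
Yuxuan Lu and Yuqing Kong.
Calibrating ``cheap signals'' in peer review without a prior.
In \emph{Advances in Neural Information Processing Systems}, volume 36, 2023. arXiv:2312.07269.

\bibitem{Prelec}
Dra\v{z}en Prelec.
A Bayesian truth serum for subjective data.
\emph{Science}, 306(5695):462--466, 2004.

\bibitem{PSM}
Dra\v{z}en Prelec, H.~Sebastian Seung, and John McCoy.
A solution to the single-question crowd wisdom problem.
\emph{Nature}, 541(7638):532--535, 2017.

\bibitem{Kong}
Yuqing Kong.
Dominantly truthful multi-task peer prediction with a constant number of tasks.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2020. arXiv:1911.00272.

\bibitem{Aznag}
Abdellah Aznag, Robin Bowers, Rachel Cummings, Jason Hartline, Matthew vonAllmen, and Bo Waggoner.
Sample complexity of peer prediction.
arXiv:2608.16838, 2026.

\bibitem{Wilks}
Samuel S.~Wilks.
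Certain generalizations in the analysis of variance.
\emph{Biometrika}, 24:471--494, 1932.

\bibitem{Greenberg}
Bernard G.~Greenberg, Abdel-Latif A.~Abul-Ela, Walt R.~Simmons, and Daniel G.~Horvitz.
The unrelated question randomized response model: Theoretical framework.
\emph{Journal of the American Statistical Association}, 64:520--539, 1969.

\bibitem{Warner}
Stanley L.~Warner.
Randomized response: A survey technique for eliminating evasive answer bias.
\emph{Journal of the American Statistical Association}, 60:63--69, 1965.

\bibitem{Hoeffding}
Wassily Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:cov}}

The matrix $\mathbf U$ is the Gram matrix of $W_0,\dots,W_d$ for the inner product $\E[fg]$. Adding a multiple of one variable to another performs a row operation and the matching column operation, so it preserves the determinant. Add $W_1,\dots,W_d$ to $W_0$, which turns it into the constant $1$. Then subtract $q_s\cdot1$ from $W_s$ for each $s\ge1$. The Gram matrix of $1,\,W_1-q_1,\dots,W_d-q_d$ is $\mathrm{diag}(1,\mathbf C)$. \qed

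\subsection{Proof of Theorem~\ref{thm:inv}}

A nonsingular Gram matrix is positive definite, and $\Surp(\mathbf q,\mathbf U)=\mathbf 0$ by definition. Since $\hat W=(1-\lambda)W+\lambda\mathbf b$, its mean is $T(\mathbf q)$ and the covariance matrix of $(\hat W_1,\dots,\hat W_d)$ is $(1-\lambda)^2\mathbf C$. Applying Lemma~\ref{lem:cov} to $W$ and $\hat W$, we get
\[
T(\mathbf x)-\hat{\mathbf q}=(1-\lambda)(\mathbf x-\mathbf q),\qquad \hat\sigma=(1-\lambda)\sigma .
\]
Divide the first identity by the second. \qed

\subsection{Proof of Lemma~\ref{lem:mean}}

If $\hat{\mathbf w}$ has a zero entry, complete ratings have probability zero. Otherwise every $\hat U_{s,t}=\E[\hat W_s\hat W_t]$ is positive, because $\hat{\mathbf w}$ lies in the support of $\hat W$. Then $\hat P_{s,t}/\hat P_{t,s}=\hat q_t/\hat q_s$, and summing over $t$ shows that \eqref{eq:rec} returns the true $\hat{\mathbf q}$ and $\hat{\mathbf U}$. Now apply Theorem~\ref{thm:inv} to $\mathbf x=(\hat{\mathbf v}-\lambda\mathbf b)/(1-\lambda)$, for which $T(\mathbf x)=\hat{\mathbf v}$ and $\E_{\mathbf x}\varphi=Y$, and take the inner product with $\varphi$. \qed

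\subsection{Proof of Theorem~\ref{thm:bin} and Theorem~\ref{thm:gen}}

By \eqref{eq:Y}, the difference $Y_A-Y_B$ has mean $-\Delta$ and is a sum of independent terms. Of these, $n_A$ lie in intervals of length $R/(n_A(1-\lambda_A))$, and $n_B$ lie in intervals of length $R/(n_B(1-\lambda_B))$. The squared lengths sum to $V$, so \eqref{eq:H} gives
\begin{equation}\label{eq:main}
\Pr[Y_A\ge Y_B]\le\varepsilon .
\end{equation}
By Lemma~\ref{lem:mean}, when both papers have complete ratings, $\score A\ge\score B$ is almost surely equivalent to $Y_A\ge Y_B$.

\paragraph{General case} The first assertion is now \eqref{eq:main}. Any other error requires a missing signal, and signal $s$ is missing from $n$ ratings with probability $(1-\hat w_s)^n$. A union bound gives the second assertion, and the limit follows from it.

\paragraph{Binary case} Let $\alpha_\pm$ and $\beta_\pm$ be the indicators of $\score A=\pm\infty$ and $\score B=\pm\infty$. Let $L$ be $1$, $\frac12$ or $0$ according as $\score A$ is greater than, equal to or less than $\score B$. The error probability is $\E L$, and almost surely
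\[
L\le\alpha_+\left(1-\tfrac12\beta_+\right)+\beta_-\left(1-\tfrac12\alpha_-\right)+\mathbf 1[Y_A\ge Y_B].
\]
Indeed, all three terms are non-negative. If $\alpha_+=1$, then $L$ equals the first term. If $\beta_-=1$, it equals the second. Otherwise $L>0$ forces $-\infty<\score B\le\score A<+\infty$, and the third term is $1$.

Take expectations, using the independence of the two papers and \eqref{eq:main}. A paper scores $+\infty$ with probability $\hat w_1^{\,n}$ and $-\infty$ with probability $(1-\hat w_1)^n$, so the result is exactly the stated bound. It tends to $0$ because $1-\hat w_1^A\ge(1-\lambda_A)\Delta>0$ and $\hat w_1^B\ge(1-\lambda_B)\Delta>0$. \qed

\section{Two Complements}\label{app:extra}

\subsection{A Rating That Never Occurs}

\begin{example}[The limit in Theorem~\ref{thm:gen} needs a condition]\label{eg:zero}
Let $\Sigma=\{0,1,2\}$ and $\varphi(s)=s$. Let $Q$ be uniform on
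\[
\mathbf w^A=(0.6,\,0.4,\,0),\qquad \mathbf w^B=(0.5,\,0.5,\,0),\qquad (0,\,0,\,1).
\]
These vectors are linearly independent, so $\det\mathbf U\neq0$, and $\Delta=0.1$. Take $\lambda_A=\frac12$, $\mathbf b^A=(0,1,0)$ and $\lambda_B=0$. Neither paper ever receives the rating $2$, so the general rule always compares average ratings. These converge to $0.7$ for A and $0.5$ for B, and the error probability tends to $1$.
\end{example}

\subsection{Proof of Proposition~\ref{prop:sharp}}

We use the argument behind the usual maximal form of Hoeffding's inequality. Put $h=4\Delta/V$ and $F=e^{h(Y_A-Y_B)}$. By \eqref{eq:H}, $\E F\le e^{-h\Delta+h^2V/8}=\varepsilon$.

If $\score A=+\infty$, then \eqref{eq:Y} gives $Y_A\ge1\ge\E Y_B$. By independence and Jensen's inequality, the conditional mean of $F$ given A's ratings is then at least $1$. If both scores are finite and $\score A\ge\score B$, then $F\ge1$ by Lemma~\ref{lem:mean}. These two events are disjoint, so their total probability is at most $\E F\le\varepsilon$. The rest of the event $\score A\ge\score B$ lies within $\score B=-\infty$, which has probability $(1-\hat w_1^B)^{n_B}$.

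Symmetrically, $\score B=-\infty$ gives $Y_B\le0\le\E Y_A$. Conditioning on B's ratings instead leaves only the event $\score A=+\infty$, which has probability $(\hat w_1^A)^{n_A}$. This proves the inequality.

Finally, the terms before $\varepsilon$ in Theorem~\ref{thm:bin} add up to at least the average of $(\hat w_1^A)^{n_A}$ and $(1-\hat w_1^B)^{n_B}$, and hence to at least their minimum. \qed

\end{document}
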